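# A sharp mismatch principle for the generalized Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzel and Kutyniok bound the error of the generalized Lasso for an arbitrary response in terms of the sub-Gaussian norm of the residual. For sub-Gaussian designs, we replace this norm by the $L_2$ norm in the complexity term, using an optimal multiplier inequality. For Gaussian designs we obtain an equivalence. After an orthogonal transformation of the samples, every regression model with a finite fourth moment is a linear model with independent Gaussian noise, up to a perturbation whose Euclidean norm is bounded independently of sample size and dimension. The fourth moment is necessary.

## 1. Setting and previous results

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_p$ is the $L_p$ norm, $\|\cdot\|_{\psi_2}$ is the sub-Gaussian Orlicz norm, and $c,C$ are universal positive constants. The Gaussian width is $w(T)=\mathbb E\sup_{h\in T}\langle g,h\rangle$.

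Let $(s_i,y_i)_{i\le n}$ be independent copies of $(s,y)$, where $s\in\mathbb R^d$ is centered and isotropic, $\|s\|_{\psi_2}\le\kappa$, and $y\in L_2$. No relation between $s$ and $y$ is assumed. Let $S$ have rows $s_i$, and put $Y=(y_i)$ and $\bar z=\mathbb E[ys]$. For a convex set $K$, the generalized Lasso is any
$$\hat z\in\operatorname*{argmin}_{z\in K}|Y-Sz|.$$
Correlated inputs $x=As$ are covered by replacing $K$ with $A^{\mathsf T}K$, as in [GK].

Fix a target $z^\natural\in K$ and a scale $t>0$. Put $\xi=y-\langle s,z^\natural\rangle$ and
$$T_t=t^{-1}(K-z^\natural)\cap\mathbb S^{d-1},\quad w_t=w(T_t),\quad \rho=|\mathbb E\xi s|,\quad \rho_t=\sup_{h\in T_t}\langle\mathbb E\xi s,h\rangle_+\le\rho .$$
If $T_t$ is empty, set $w_t=\rho_t=0$.

The main results of Genzel and Kutyniok follow from [GK, Theorem 6.3]. It states that if $n\ge C\kappa^4w_t^2$ and
$$t>C\Big(\rho+\kappa\|\xi\|_{\psi_2}\frac{w_t+u}{\sqrt n}\Big),\tag{1}$$
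then $|\hat z-z^\natural|<t$ with probability at least $1-2e^{-cu^2}-3e^{-cn/\kappa^4}$.

The strongest related results I know are the following.

* **Arbitrary responses.** Mendelson's multiplier inequality [M] permits $C_q\|\xi\|_q$, for $q>2$, in place of $\|\xi\|_{\psi_2}$, with weaker probability. Genzel and Kipp [GKi] treat sub-exponential data, with noise level $\|\xi\|_{\psi_1}$ and a localized mismatch. The inequality of Jeong, Li, Plan and Yılmaz [JLPY] reduces $\kappa^4$ to $\kappa^2\log\kappa$.
* **Gaussian single-index models.** Plan and Vershynin [PV] obtain the noise level $\|\xi\|_2$. Thrampoulidis, Abbasi and Hassibi [TAH] prove that the Lasso has the same limiting error as in a Gaussian linear model, when $n/d$ is fixed and the signal and penalty have suitable limits. Abdalla, Balan and Chen [ABC] give bounds that are uniform over signals, with the $\psi_2$ noise level.
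* **Other asymptotic results.** General responses have been treated for ridge regression [PD]. Zhang, Louart, Tiomoko and Liao [ZLTL] obtain exact asymptotics for smooth Lipschitz losses when $(s,y)$ satisfies a joint Poincaré inequality.

## 2. New results

### Sub-Gaussian designs

Let $\xi^*$ be the decreasing rearrangement of $|\xi|$ on $(0,1)$, and put $b(v)=\xi^*(v)\sqrt{\log(e/v)}$. With independent signs $\varepsilon_i$ and uniform variables $U_i$, define
$$\sigma_p=\Big\|\Big(\frac1n\sum_i\xi_i^2\Big)^{1/2}\Big\|_p,\qquad \tau_p=\Big\|\frac1{\sqrt n}\sum_i\varepsilon_i\,b(U_i)\Big\|_p .$$
Neither quantity involves $K$ or $d$.

**Theorem 1.** Let $p,\lambda\ge1$, $0<\delta\le1$, and $n\ge C\delta^{-2}\kappa^2\log\kappa\cdot w_t^2$. With probability at least $1-\lambda^{-p}-3\exp(-c\delta^2n/(\kappa^2\log\kappa))$, every minimizer satisfies $|\hat z-z^\natural|<t$ or
$$|\hat z-z^\natural|\le(1+\delta)\rho_t+C\lambda\kappa\,\frac{\sigma_pw_t+\tau_p}{\sqrt n}.$$
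Moreover:

1. $\sigma_1\le\sigma_2=\|\xi\|_2$ and $\tau_1\le C\|\xi\|_2\sqrt{\log(2n)}$.
2. $\tau_2^2\le C\,\mathbb E[\xi^2\log(e+\xi^2/\|\xi\|_2^2)]$.
3. For $p\le n$, we have $\sigma_p^2\le\|\xi\|_2^2+C\|\xi\|_{\psi_2}^2\sqrt{p/n}$ and $\tau_p\le C\sqrt p\,\|\xi\|_{\psi_2}$.

Item 3 with $\lambda=e$ and $p=\min(u^2,n)$ recovers (1), which has content only for $u\ge1$. The refinements $\rho_t$ and $\kappa^2\log\kappa$ come from the work cited above.

The new feature is that the width is multiplied by the $L_2$ noise level, under arbitrary dependence between $\xi$ and $s$. Finite variance suffices. For example, if $|\xi|$ is the indicator of an event of probability $\pi$, the numerator at $p=2$ is at most $C\sqrt\pi\,(w_t+\sqrt{\log(e/\pi)})$. The coefficient of $w_t$ is of order $\log^{-1/2}(e/\pi)$ in (1), and is $C_q\pi^{1/q}$ with [M].

### Gaussian designs

Now let $s\sim N(0,I_d)$ and put
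$$\xi=y-\langle s,\bar z\rangle,\qquad\sigma=\|\xi\|_2>0,\qquad\Lambda=\mathbb E\xi^4/\sigma^4,\qquad\beta=\Lambda\log(2\Lambda).$$

**Theorem 2.** Suppose $\Lambda<\infty$. For all $n$ and $d$, an extension of the probability space carries a random orthogonal $n\times n$ matrix $Q$ and a vector $g$ such that $G=QS$ and $g$ are independent and standard Gaussian, and
$$QY=G\bar z+\sigma g+\Delta,\qquad \mathbb E|\Delta|\le C\beta\sigma .$$
Conversely, if a fixed law of $(s,y)$ admits such representations with $\sup_n\mathbb E|\Delta|<\infty$, then $\Lambda<\infty$.

The residual vector has norm about $\sigma\sqrt n$, while the bound on $\Delta$ depends on neither $n$ nor $d$. The response may be a discontinuous deterministic function of all $d$ coordinates.

**Corollary 3.** Assume the hypotheses of Theorem 2.

**(a) All convex penalties simultaneously.** Let $\mathrm{pen}$ be proper and convex, possibly taking the value $+\infty$. Let $\hat z$ minimize $\frac12|Y-Sz|^2+\mathrm{pen}(z)$, and let $\tilde z$ solve the same problem for the linear data $(G,G\bar z+\sigma g)$. Then
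$$|S(\hat z-\tilde z)|\le|\Delta|.$$

**(b) A two-sided error formula.** Let $K$ be compact and convex with $w(K)\le\sigma\sqrt n$. Put $\varrho^2=\sigma^2+\max_{z\in K}|z-\bar z|^2$. For $g'\sim N(0,I_d)$, let
$$z^\circ=\operatorname*{argmin}_{z\in K}\Big\{\sqrt n\sqrt{\sigma^2+|z-\bar z|^2}-\langle g',z-\bar z\rangle\Big\}.$$
For every 1-Lipschitz $f$, in particular $f(z)=|z-z^\natural|$, the generalized Lasso satisfies
$$\mathbb E\big|f(\hat z)-\mathbb Ef(z^\circ)\big|\le C\sqrt\beta\,\frac{\varrho^2}{\sigma}\,n^{-1/4}.$$

**(c) Contiguity.** Suppose $y=y_0+\nu\zeta$, where $\zeta\sim N(0,1)$ is independent of $(s,y_0)$. Consider any sequence of such models with $\Lambda$ and $\sigma/\nu$ bounded. Then the law of $(S^{\mathsf T}S,S^{\mathsf T}Y,|Y|^2)$ and its law in the Gaussian linear model with parameters $(\bar z,\sigma)$ are mutually contiguous.

Parts (a) and (b) give an equivalence of the kind proved in [TAH], without an index model or an asymptotic regime. In (b), the main term includes the bias, and the remainder does not contain $w(K)$. Under (c), any event defined by the Gram matrix whose probability tends to one in the linear model also does so under misspecification. This includes support recovery and guarantees for nonconvex least squares.

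Theorem 2 is specific to Gaussian designs. I do not claim that its dependence on $\Lambda$ is optimal.

## 3. Proof of Theorem 1

We use two known results.

**(A)** [vH, Corollary 1.2]. There is a universal $c_0$ and a coupling of $s$ with $\Gamma\sim N(0,I_d)$ such that $s=c_0\kappa\,\mathbb E[\Gamma\mid s]$.

**(B)** [JLPY, Corollary 1.2]. For bounded $T$, with probability at least $1-3e^{-u^2}$,
$$\sup_{h\in T}\big||Sh|-\sqrt n|h|\big|\le C\kappa\sqrt{\log\kappa}\,\big(w(T)+u\sup_{h\in T}|h|\big).$$

The next lemma uses Föllmer's drift; see [L].

**Lemma 4.** Suppose $\Gamma$ has density $f\le L$ with respect to the standard Gaussian measure. It can be coupled with a standard Gaussian $\Gamma'$ so that $\mathbb Ee^{|\Gamma-\Gamma'|^2/8}\le\sqrt L$.

*Proof.* Weight Wiener measure by $f(B_1)$, so that $B_1$ has the law of $\Gamma$. Let $(P_r)$ be the heat semigroup. For $r<1$, put $M_r=P_{1-r}f(B_r)\le L$ and $v_r=\nabla\log P_{1-r}f(B_r)$. By Girsanov's theorem and Itô's formula, $B'_r=B_r-\int_0^rv$ is a Brownian motion, and $\log M_r=\int_0^rv\,dB'+\frac12\int_0^r|v|^2$. Hence
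$$M_r^{-1/2}\exp\Big(\frac18\int_0^r|v|^2\Big)=\exp\Big(-\frac12\int_0^rv\,dB'-\frac18\int_0^r|v|^2\Big).$$
The right side has mean at most one. Let $r\uparrow1$ and use $|B_1-B_1'|^2\le\int_0^1|v|^2$. ∎

**Proposition 5.** For nonempty $T\subset\mathbb S^{d-1}$, let $Z=\sup_{h\in T}|\sum_i(\xi_i\langle s_i,h\rangle-\mathbb E\xi\langle s,h\rangle)|$. Then, for $p\ge1$,
$$\|Z\|_p\le C\kappa\sqrt n\,(\sigma_pw(T)+\tau_p).$$
For every $T,n,p$ and every symmetric law of $\xi$, this is attained up to a universal constant by some coupling of $\xi$ with a standard Gaussian $s$.

*Proof.* We need two elementary comparisons.

First, let $(V_i)$ and $(W_i)$ be nonnegative i.i.d. sequences with $\mathbb P(V>x)\le k\,\mathbb P(W>x)$ for all $x\geq0$, where $k$ is an integer. Then
$$\Big\|\sum\varepsilon_iV_i\Big\|_p\le k\Big\|\sum\varepsilon_iW_i\Big\|_p,\qquad\Big\|\Big(\sum V_i^2\Big)^{1/2}\Big\|_p\le k\Big\|\Big(\sum W_i^2\Big)^{1/2}\Big\|_p.\tag{2}$$
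Indeed, color the indices independently and uniformly with $k$ colors. The restriction of $(V_i)$ to one color is stochastically dominated by $(W_i)$. Apply the contraction principle and sum over colors.

Second, for fixed vectors $x_i$,
$$\Big\|\,\Big|\sum\varepsilon_ix_i\Big|\,\Big\|_p\le C\Big\|\sum\varepsilon_i|x_i|\Big\|_p.\tag{3}$$
For even $p$, expand and use Cauchy–Schwarz. In general, choose an even integer in $[p,2p]$ and use that the $L_{2p}$ and $L_p$ norms of a Rademacher sum are comparable.

Now write $|\xi|=\xi^*(U)$ with $U$ uniform. Put $J=j$ when $2^{-j}<U\le2^{1-j}$, and $a=\xi^*(2^{-J})$. Then $|\xi|\le a\le\xi^*(U/2)$.

Take $\Gamma$ from (A), conditionally independent of $(\xi,U)$ given $s$. Given $J=j$, its density with respect to Gaussian measure is at most $2^j$. Lemma 4 gives $\Gamma=\Gamma'+R$, where $\Gamma'$ is standard Gaussian and independent of $J$, and
$$\mathbb Ee^{|R|^2/8}\le\sum_{j\ge1}2^{-j/2}<3 .$$

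Take independent copies of this construction, and write $|x|_T=\sup_{h\in T}|\langle x,h\rangle|\le|x|$. Symmetrization, contraction and conditional Jensen give
$$\|Z\|_p\le2\Big\|\,\Big|\sum\varepsilon_ia_is_i\Big|_T\Big\|_p\le C\kappa\Big\|\,\Big|\sum\varepsilon_ia_i\Gamma_i\Big|_T\Big\|_p .$$
The vector $\sum\varepsilon_ia_i\Gamma_i'$ has the law of $A\Gamma'$, where $A=(\sum a_i^2)^{1/2}$ is independent of $\Gamma'$. Gaussian concentration and (3) therefore give
$$\|Z\|_p\le C\kappa\Big(\|A\|_p\,(w(T)+\sqrt p)+\Big\|\sum\varepsilon_ia_i|R_i|\Big\|_p\Big).$$

By (2), $\|A\|_p\le2\sqrt n\,\sigma_p$. Each of the events $\{a>\xi^*(v)\}$ and $\{|R|>3\sqrt{\log(e/v)}\}$ has probability at most $2v$. Thus $\mathbb P(a|R|>3x)\le4\,\mathbb P(b(U)>x)$, and (2) bounds the last term by $12\sqrt n\,\tau_p$. The same argument with independent standard normal variables in place of the $R_i$ gives $\sqrt p\,\|A\|_p\le C\sqrt n\,\tau_p$. This proves the upper bound.

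For the lower bound, taking $s$ independent of $\xi$ gives $\|Z\|_p\ge\sqrt n\,\sigma_pw(T)$. Alternatively, fix $h\in T$, make $|\xi|=\xi^*(U)$ and $|\langle s,h\rangle|$ nonincreasing functions of the same $U$, and give $\xi$ an independent sign. Then $|\xi\langle s,h\rangle|\ge c\,b(U)$ when $U\le1/2$. By (2), $\|Z\|_p\ge c\sqrt n\,\tau_p$. ∎

*Proof of Theorem 1.* We may assume $T_t\ne\emptyset$. By (B), we have $|Sh|^2\ge n/(1+\delta)$ on $T_t$, except with the stated exponential probability. If $r=|\hat z-z^\natural|\ge t$, convexity gives $h=(\hat z-z^\natural)/r\in T_t$. First-order optimality yields
$$r|Sh|^2\le\sum_i\xi_i\langle s_i,h\rangle\le n\rho_t+Z .$$
Apply Proposition 5 with $T=T_t$, and Markov's inequality.

For item 1, bound the terms with $U_i>1/n$ in $L_2$ and the others in $L_1$. Cauchy–Schwarz gives
$$\tau_1\le\|\xi\|_2\sqrt{\log(en)}+\sqrt n\int_0^{1/n}b\le C\|\xi\|_2\sqrt{\log(2n)}.$$
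For item 2, normalize $\|\xi\|_2=1$ and split $\tau_2^2=\int_0^1b^2$ according to whether $\xi^*(v)^2\le v^{-1/2}$. That region contributes at most $C$, and on its complement $\log(1/v)\le2\log(\xi^*(v)^2)$. Item 3 is Bernstein's inequality for $\xi^2$ and $\varepsilon b(U)$, since $\|b(U)\|_{\psi_1}\le C\|\xi\|_{\psi_2}$. ∎

## 4. Proof of Theorem 2

We use Lindeberg's method, replacing the residuals by independent Gaussians one at a time. At step $m$, we randomly rotate the current row together with the $m-1$ rows already replaced. Lemma 6 bounds the cost by $1/m$ times the size of the test function's gradient on those rows, plus a summable error. Lemma 7 shows that this gradient is small enough to keep the total cost bounded.

Normalize $\sigma=1$, so that $\mathbb E\xi s=0$ and $\mathbb E\xi^2=1$. Fix $m\ge20$. Let $X\in\mathbb R^{m\times d}$ and $g\in\mathbb R^m$ be standard Gaussian, and let $\theta$ be uniform on $\mathbb S^{m-1}$, all independent. Put
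$$s=X^{\mathsf T}\theta,\qquad\eta_x=g+(x-\langle\theta,g\rangle)\theta\quad(x\in\mathbb R).$$
Realize $\xi$ as a function of $s$ and additional independent randomness. Conditional expectations given $s$ are defined by writing $X=\theta s^{\mathsf T}+(I-\theta\theta^{\mathsf T})X'$, with $X'$ an independent Gaussian matrix.

Let $F(X,\eta)\in\mathbb R^m$ be Borel and continuous in $\eta$, with $|F|\le1$. Put $N^2=\mathbb E|F(X,g)|^2$.

Write $\Pi_j$ for the projection onto Hermite polynomials of degree $j$. For standard Gaussian vectors $\Gamma,\Gamma'$ that are jointly Gaussian with cross-covariance $\omega I$,
$$\mathbb Ef(\Gamma)f(\Gamma')=\sum_j\omega^j\|\Pi_jf\|_2^2.\tag{4}$$

**Lemma 6.** There is a number $\alpha$ depending only on $F$ such that
$$\Big|\mathbb E\int_0^\xi\langle\theta,F(X,\eta_x)\rangle\,dx-\frac\alpha2\Big|\le\frac{C\Lambda N}m+\epsilon_m .$$
The numbers $\epsilon_m\geq0$ depend only on $m$ and the law of $\xi$, and $\sum_{m\ge20}\epsilon_m\le C\Lambda$.

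*Proof.* Fix $x$ and put
$$D_x(s)=\mathbb E[\langle\theta,F(X,\eta_x)\rangle\mid s],\qquad\delta=\min\{1,(1+x^2)/\sqrt m\},\qquad M=N+\delta .$$
By rotation invariance, $\eta_x=ru$, where $r^2=V+x^2$, $V\sim\chi^2_{m-1}$, $u$ is uniform on the sphere, and $X,V,u$ are independent. Given $(X,\eta_x)$, the vector $\theta$ is uniform on $\{\theta\in\mathbb S^{m-1}:\langle\theta,u\rangle=x/r\}$. Put $\gamma=x^2/r^2\le\min(1,x^2/V)$. Then $\mathbb E\gamma^j\le C(x^2/m)^j$ for $1\le j\le9$.

*Step 1: changing the radius.* The density $q$ of $V$ satisfies $\int((\sqrt q)')^2=1/(8(m-5))$. Hence
$$\|\sqrt{q(\cdot-x^2)}-\sqrt q\,\|_{L_2(\mathbb R)}\le C\delta.$$
By Cauchy–Schwarz, every function $A$ satisfies
$$|\mathbb EA(X,\eta_x)-\mathbb EA(X,\eta_0)|\le C\delta\,\big(\|A(X,\eta_x)\|_2+\|A(X,\eta_0)\|_2\big).\tag{5}$$
Put $N_x=\|F(X,\eta_x)\|_2$. The triangle inequality and $|F|\le1$ likewise give $|N_x-N_0|\le C\delta$. Since $N^2$ is the Gaussian average of $N_x^2$, we get $N_0\le N+C/\sqrt m$. Thus $N_0,N_x\le CM$.

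*Step 2: degree zero.* We have $\Pi_0D_x=x\,\mathbb EA(X,\eta_x)$ for $A=\langle\eta,F\rangle/|\eta|^2$. Here $|A|\le|F|/\sqrt V$ and $\|V^{-1/2}-m^{-1/2}\|_2\le C/m$. So both norms in (5) are at most $CM/\sqrt m$. With $\alpha=\mathbb EA(X,\eta_0)$,
$$|\Pi_0D_x-\alpha x|\le C|x|\delta M/\sqrt m,\qquad|\alpha|\le C/\sqrt m.\tag{6}$$

*Step 3: degree one.* Write $\Pi_1D_x=\langle v_x,s\rangle$. We have $\mathbb E[\theta\theta^{\mathsf T}\mid X,\eta_x]=I/(m-1)+B$, where
$$B=\Big(\gamma-\frac1{m-1}\Big)uu^{\mathsf T}-\frac\gamma{m-1}(I-uu^{\mathsf T}).$$
For a unit vector $l\in\mathbb R^d$, it follows that
$$\langle v_x,l\rangle=\frac{\mathbb E\langle F(X,\eta_x),Xl\rangle}{m-1}+\mathbb E\langle F(X,\eta_x),BXl\rangle .$$
Since $B$ is independent of $X$, the last term has absolute value at most $N_x(\mathbb E\|B\|_{\rm HS}^2)^{1/2}\le CM(1+x^2)/m$.

Apply (5) to $A=\langle F,Xl\rangle/(m-1)$. Both norms are at most $CM/\sqrt m$, because $\|\,|Xl|-\sqrt m\,\|_2\le C$. With $v=\mathbb E[X^{\mathsf T}F(X,\eta_0)]/(m-1)$, we obtain
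$$|v_x-v|\le CM(1+x^2)/m,\qquad|v|\le C/\sqrt m.\tag{7}$$

*Step 4: higher degrees.* Let $\theta'$ be a conditionally independent copy of $\theta$ given $(X,\eta_x)$. The pair $(\theta,\theta')$ is independent of $X$. Also
$$\omega:=\langle\theta,\theta'\rangle=\gamma+(1-\gamma)\omega_0,$$
where $\omega_0$ is a coordinate of a uniform point on $\mathbb S^{m-2}$, independent of $\gamma$. For a polynomial $f$, Cauchy–Schwarz and (4) give
$$(\mathbb E[D_xf])^2\le N_x^2\,\mathbb E\big|\mathbb E[\theta f(s)\mid X,\eta_x]\big|^2=N_x^2\sum_j\mathbb E[\omega^{j+1}]\,\|\Pi_jf\|_2^2 .$$
Now $0\le\mathbb E\omega^3\le\mathbb E\gamma^2+3\mathbb E\gamma/(m-1)$ and $\mathbb E\omega^4\le8\mathbb E\gamma^2+8\mathbb E\omega_0^4$. Both are at most $C(1+x^2)^2/m^2$. If $|x|\le m^{1/3}$, then $\mathbb E|\omega|^9\le Cm^{-3}$. Since $|\omega|\le1$, duality gives, for $|x|\le m^{1/3}$,
$$\|\Pi_{\ge2}D_x\|_2\le CM(1+x^2)/m,\qquad\|\Pi_{\ge8}D_x\|_2\le Cm^{-3/2}.\tag{8}$$

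*Step 5: integration.* The moment conditions give $\mathbb E\int_0^\xi(\alpha x+\langle v,s\rangle)\,dx=\alpha/2$. So the left side of the lemma is at most $\int_{\mathbb R}I(x)\,dx$, where
$$I(x)=\mathbb E\big[\,|D_x(s)-\alpha x-\langle v,s\rangle|\;\mathbf 1_{|\xi|\ge|x|}\big].$$
Put $H(x)=\mathbb P(|\xi|\ge|x|)$. By Gaussian hypercontractivity, the $L_8$ norm of a polynomial of degree at most seven is at most $C$ times its $L_2$ norm. For $|x|\le m^{1/3}$, Hölder's inequality and (6)–(8) give
$$I(x)\le C\Big(\frac{|x|\delta M}{\sqrt m}H+\frac{(1+x^2)M}mH^{7/8}+m^{-3/2}H^{1/2}\Big).$$
For $|x|>m^{1/3}$, the bounds $|D_x|\le1$ and $|\alpha|,|v|\le C/\sqrt m$ give
$$I(x)\le C\big((1+|x|/\sqrt m)H+m^{-1/2}H^{7/8}\big).$$

Substitute $M=N+\delta$. We have $\int(1+|x|)^3H\le C\Lambda$ and $H\le\min(1,\Lambda x^{-4})$. Hence the terms containing $N$ integrate to at most $C\Lambda N/m$.

Let $\epsilon_m$ be the integral of the remaining terms. For fixed $x$,
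$$\sum_m\delta^2/\sqrt m\le C(1+x^2),\qquad\sum_m\delta/m\le C\log(2+|x|).$$
The second bound on $I(x)$ is used only when $m<|x|^3$. Therefore
$$\sum_m\epsilon_m\le C\int\big((1+|x|)^3H+(1+x^2)\log(2+|x|)H^{7/8}+H^{1/2}\big)dx\le C\Lambda.\qquad∎$$

**Lemma 7.** $N^2\le m\,\mathbb E\langle\theta,F(X,\eta_\xi)\rangle^2+C\sqrt\Lambda\,m^{-1/10}$.

*Proof.* Put $\psi(s,x)=\mathbb E[\langle\theta,F(X,\eta_x)\rangle^2\mid s]$. This function is nonnegative and continuous in $x$. Let $\psi_j=\Pi_j\psi$ be its components in Gaussian space on $\mathbb R^{d+1}$. Then $\psi_0=N^2/m$.

Write $W=[X,g]$, and now let $\omega$ be the inner product of two independent uniform points on $\mathbb S^{m-1}$. For a polynomial $f$ on $\mathbb R^{d+1}$, the Gaussian inner product of $\psi$ and $f$ equals
$$\mathbb E\big\langle F(W)F(W)^{\mathsf T},\,\mathbb E[\theta\theta^{\mathsf T}f(W^{\mathsf T}\theta)\mid W]\big\rangle_{\rm HS}.$$
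By Cauchy–Schwarz and (4), its square is at most $\sum_j\mathbb E[\omega^{j+2}]\|\Pi_jf\|_2^2$. By duality, $\psi_j=0$ for odd $j$, and
$$\sum_{j\text{ even}}\|\psi_j\|_2^2/\mathbb E\omega^{j+2}\le1.\tag{9}$$

Expand $\psi_j(s,x)=\sum_{i\le j}h_i(x)\psi_{j,i}(s)$, where the $h_i$ are the orthonormal Hermite polynomials. Put $c_j(x)=\sum_{i\le j}h_i(x)^2$. Cauchy–Schwarz gives, almost everywhere,
$$|\psi-\psi_0-\psi_2|^2\le E(s)\sum_{j\ge4}\mathbb E|\omega|^{j+2}c_j(x),\qquad E(s)=\sum_{j\text{ even}}\frac{\sum_i\psi_{j,i}(s)^2}{\mathbb E\omega^{j+2}} .$$
By (9), $E(s)$ has mean at most one.

Mehler's formula $\sum_i\lambda^ih_i(x)^2=(1-\lambda^2)^{-1/2}e^{\lambda x^2/(1+\lambda)}$ implies
$$\sum_j\lambda^jc_j(x)\le(1-\lambda)^{-3/2}e^{\lambda x^2}\qquad(0\le\lambda<1).$$
Take $L=2m^{1/10}$ and $\lambda=\max(|\omega|,L^{-2})$. For $|x|\le L$,
$$\sum_{j\ge4}|\omega|^{j+2}c_j(x)\le\omega^6\lambda^{-4}\sum_j\lambda^jc_j(x)\le CL^8\omega^6(1-|\omega|)^{-3/2}e^{L^2|\omega|}.$$
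The density of $\omega$ is at most $C\sqrt m(1-\omega^2)^{(m-3)/2}$, and $L^2\le4\sqrt m$. So the right side has mean at most $CL^8m^{-3}$. Consequently,
$$|\psi-\psi_0-\psi_2|(s,x)\le CL^4m^{-3/2}\sqrt{E(s)}.$$
By continuity, for almost every $s$ this holds for *every* $|x|\le L$. We may therefore substitute $x=\xi$ on $\{|\xi|\le L\}$.

The function $\psi_2$ is a sum of a multiple of $x^2-1$, a term $x\langle l,s\rangle$, and a centered quadratic in $s$. Its Gaussian $L_2$ norm is at most $C/m$, by (9). Hence $\mathbb E\psi_2(s,\xi)=0$ and $\|\psi_0+\psi_2(s,\xi)\|_2\le C\sqrt\Lambda/m$. Since $\mathbb P(|\xi|>L)\le L^{-2}$,
$$\mathbb E\psi(s,\xi)\ge\mathbb E[\psi(s,\xi)\mathbf 1_{|\xi|\le L}]\ge\frac{N^2}m-\frac{C\sqrt\Lambda}{mL}-CL^4m^{-3/2}.$$
Multiply by $m$. ∎

*Proof of Theorem 2.* Let $\boldsymbol\xi=(\xi_i)_{i\le n}$. Let $Q$ be Haar distributed and $\boldsymbol\zeta\sim N(0,I_n)$, independent of each other and of the data. Then $G=QS$ is standard Gaussian.

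Conditionally on $G$, couple $Q\boldsymbol\xi$ optimally with $g\sim N(0,I_n)$ for the Euclidean cost. This can be done measurably [V, Corollary 5.22]. Then $g$ is independent of $G$, and $\Delta=Q\boldsymbol\xi-g$ satisfies
$$\mathbb E|\Delta|=\mathbb E\,W_1\big(\mathrm{Law}(Q\boldsymbol\xi\mid G),N(0,I_n)\big).$$

By Kantorovich duality, $W_1$ is a supremum over a countable family of $C^1$, 1-Lipschitz functions vanishing at zero. Choose a nearly optimal member measurably in $G$. It thus suffices to bound $\mathbb E\phi(G,Q\boldsymbol\xi)-\mathbb E\phi(G,\boldsymbol\zeta)$ for Borel $\phi$ having these three properties in its second argument.

Both laws are invariant under applying the same orthogonal matrix to the two arguments. By averaging, we may assume that $\phi$ is invariant too. We must then bound
$$\mathbb E\phi(S,\boldsymbol\xi)-\mathbb E\phi(S,\boldsymbol\zeta)=\sum_{m=1}^nd_m,\qquad d_m=\mathbb E\phi(S,\boldsymbol\xi^{(m-1)})-\mathbb E\phi(S,\boldsymbol\xi^{(m)}),$$
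where $\boldsymbol\xi^{(m)}=(\zeta_1,\dots,\zeta_m,\xi_{m+1},\dots,\xi_n)$. For $m<20$, we use $|d_m|\le2$.

For $m\ge20$, condition on $(s_i,\xi_i)_{i>m}$. Regard $\phi$ as a function of the first $m$ rows, and let $F$ be its gradient in their $m$ residual coordinates. Rotate these rows by an independent Haar matrix $O\in O(m)$, and put $\theta=Oe_m$. The first $m$ rows of $(S,\boldsymbol\xi^{(m-1)})$ become exactly $(X,\eta_\xi)$ in the setting of the lemmas. Invariance gives
$$\langle\theta,F(X,\eta_\xi)\rangle=\partial_m\phi(S,\boldsymbol\xi^{(m-1)}).\tag{10}$$

Since $\frac d{dx}\phi(X,\eta_x)=\langle\theta,F(X,\eta_x)\rangle$, we may apply Lemma 6 both to $\xi$ and to an independent standard normal residual. The terms $\mathbb E\phi(X,\eta_0)$ and $\alpha/2$ cancel. Averaging over the conditioned rows gives
$$|d_m|\le C\Lambda\,\mathbb EN/m+\epsilon_m',\qquad\sum_m\epsilon_m'\le C\Lambda .$$

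Rows $m,\dots,n$ of $(S,\boldsymbol\xi^{(m-1)})$ are exchangeable, and $\phi$ is permutation invariant with gradient norm at most one. So (10) has second moment at most $1/(n-m+1)$. Lemma 7 and $N\le1$ now give
$$\mathbb EN\le\sqrt{\frac m{n-m+1}}+\min\{1,C\Lambda^{1/4}m^{-1/20}\}.$$
Finally,
$$\sum_{m\le n}\frac1{\sqrt{m(n-m+1)}}\le C,\qquad\sum_{m\ge1}\frac{\min\{1,C\Lambda^{1/4}m^{-1/20}\}}m\le C\log(2\Lambda).$$
Thus $\sum_m|d_m|\le C\Lambda\log(2\Lambda)$.

For the converse, $|\Delta|\ge\big||\boldsymbol\xi|-|g|\big|$ shows that $|\boldsymbol\xi|-\sqrt n$ is tight. Hence $n^{-1/2}\sum_i(\xi_i^2-1)$ is tight. The classical converse to the central limit theorem gives $\mathbb E\xi^4<\infty$. ∎

## 5. Proof of Corollary 3

**(a)** Multiplying the data by $Q$ does not change the objective. Adding the two first-order optimality conditions gives $|G(\hat z-\tilde z)|^2\le\langle\Delta,G(\hat z-\tilde z)\rangle$. Apply Cauchy–Schwarz.

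**(b)** We combine Theorem 2 with the usual stability argument for Gaussian min-max problems [TOH, MM]. Let $g''\sim N(0,I_n)$ and $\zeta\sim N(0,1)$ be independent of each other and of $g'$. For compact $D\subset K$, put
$$\Phi(D)=\min_{z\in D}|G(z-\bar z)-\sigma g|,$$
$$\varphi(D)=\min_{z\in D}\Big(|g''|\sqrt{\sigma^2+|z-\bar z|^2}-\langle g',z-\bar z\rangle+\sigma\zeta\Big)_+.$$
The Gaussian min-max theorem [TOH] states that $\mathbb P(\Phi(D)<a)\le2\mathbb P(\varphi(D)\le a)$ for all $a$. For convex $D$, it also gives $\mathbb P(\Phi(D)>a)\le2\mathbb P(\varphi(D)\ge a)$.

Let $\ell$ be the objective defining $z^\circ$. Then $\ell_*:=\mathbb E\min_K\ell\ge\sigma\sqrt n-w(K)\ge0$. On $K$, the function $\ell$ is $\mu$-strongly convex with $\mu=\sqrt n\,\sigma^2/\varrho^3$. As functions of $g'$, the minimizer $z^\circ$ is $1/\mu$-Lipschitz and $\min_K\ell$ is $\varrho$-Lipschitz.

For $u\ge1$, define $\epsilon>0$ by $\mu\epsilon^2=20\varrho u$, and let
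$$D=\{z\in K:|f(z)-\mathbb Ef(z^\circ)|\ge2\epsilon\}.$$
We may assume $D\neq\emptyset$. Then $\epsilon\le\varrho$, so $\mu\epsilon\ge20u$. By Gaussian concentration, except with probability $Ce^{-cu^2}$,
$$\big||g''|-\sqrt n\big|\le u,\quad|\zeta|\le u,\quad|\min_K\ell-\ell_*|\le\varrho u,\quad|f(z^\circ)-\mathbb Ef(z^\circ)|\le\epsilon.$$
On this event, every point of $D$ is at distance at least $\epsilon$ from $z^\circ$. Therefore $\varphi(K)\le\ell_*+3\varrho u$ and $\varphi(D)\ge\ell_*+7\varrho u$. The min-max theorem gives $\Phi(D)-\Phi(K)\ge2\varrho u$, except with probability $Ce^{-cu^2}$.

On the other hand, $\hat z\in D$ implies $\Phi(D)\le\Phi(K)+2|\Delta|$. Theorem 2 and Markov's inequality yield $\mathbb P(\hat z\in D)\le C\beta/u$. Since $\epsilon=\sqrt{20u}\,\varrho^2\sigma^{-1}n^{-1/4}$, integrating this tail bound proves (b).

**(c)** Write $y=y_1+\nu\zeta_2/\sqrt2$, where $y_1=y_0+\nu\zeta_1/\sqrt2$ and $\zeta_1,\zeta_2$ are independent standard normal variables. The residual of $y_1$ has second moment $\sigma'^2=\sigma^2-\nu^2/2\ge\sigma^2/2$ and normalized fourth moment at most $4\Lambda$. Applying Theorem 2 to $y_1$ gives
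$$QY=G\bar z+\sigma'g+\nu g_2/\sqrt2+\Delta,\qquad\mathbb E|\Delta|\le C\beta\sigma,$$
with $g_2$ standard Gaussian and independent of $(G,g,\Delta)$. Deleting $\Delta$ gives the Gaussian linear model.

Conditionally on $(G,g,\Delta)$, the likelihood ratio between the two responses has second moment $e^{2|\Delta|^2/\nu^2}$ in either direction. Let $P,P'$ be the two laws of the Gram matrix, in either order. Cauchy–Schwarz gives, for every event $A$ and every $r>0$,
$$P'(A)\le e^{r^2}\sqrt{P(A)}+\frac{C\beta\sigma}{\nu r}.$$
Let $P(A)\to0$ along the sequence, and then let $r\to\infty$. ∎
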